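\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{epigraph}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defn}[theo]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\def\E{\mathbb E}
\def\Q{\mathbb Q}
\def\W{\mathbb W}
\def\Z{\mathbb Z}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Backward martingales and Brownian sheet]{Backward martingales, affine Weyl chamber and radial part of a Brownian sheet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Defosseux proved that the radial part of a Brownian sheet on the Lie algebra of a compact group, for the coadjoint action of the loop group, is a space-time Brownian motion conditioned to stay in an affine Weyl chamber. We give a short self-contained proof in which no transition density is computed. Along either process the normalized characters of the group are backward martingales with the same means, and this determines the law. The proof allows a drift, and it also gives the existence of the conditioned process.
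\end{abstract}

\maketitle

\epigraph{Life must be understood backwards, but it must be lived forwards.}{After S{\o}ren Kierkegaard, \textit{Journals}}

\section{Introduction}

The norm of a three-dimensional Brownian motion is a linear Brownian motion conditioned to stay positive. In the same way, the adjoint orbit of a Brownian motion on the Lie algebra $\mathfrak k$ of a compact group $K$ moves as a Brownian motion conditioned to stay in a Weyl chamber. Defosseux \cite[Theorem 7.7]{Def16} found the analogue of these facts for the loop group of $K$. The purpose of this paper is to give a simpler proof of her theorem.

The statement is the following. When $K$ is simply connected, its conjugacy classes are indexed by an alcove $A$ in a Cartan subalgebra $\mathfrak t$. Take a Brownian sheet $(x^t_s)$ on $\mathfrak k$. For each $t>0$, solve the Stratonovich equation $t\,dX_s=X_s\circ dx^t_s$ from the identity, and let $r_t\in A$ index the class of $X_1$. Then $(t,tr_t)_{t>0}$ is a space-time Brownian motion conditioned, in the sense of Doob, to stay in the cone $\{(t,a):a\in tA\}$. This cone is the affine Weyl chamber.

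We know of two earlier proofs. The original one derives an intertwining relation from Frenkel's character formula \cite{Frenkel}, finds the entrance law by a limiting argument, and applies the criterion of Rogers and Pitman \cite{RP}. The second and shorter one is also due to Defosseux \cite{Def21}. It shows that $X_1$, as a function of $1/t$, is a Brownian motion on $K$, and then matches the transition densities of its conjugacy class with those of the conditioned process. This matching uses the character expansion of the heat kernel of $K$, its average over a conjugacy class, the Weyl integration formula, a Poisson summation identity, the reflection principle in the alcove, and a second reflection principle for the space-time motion (see \cite{Def14}).

We use none of these tools, and we do not need to know that $(r_t)$ is a Markov process. If $\chi_\lambda$ is an irreducible character and $c_\lambda$ is its Casimir constant, we check that $e^{c_\lambda/t}\chi_\lambda$ is a backward martingale along both processes. For the sheet, this holds because a product of independent martingales is a martingale. For the conditioned process, it is the optional stopping theorem applied to the numerator of Weyl's character formula. One Gaussian integral shows that the means agree. Since the characters span a dense algebra, the two laws coincide. A drift $y$ can be added to the sheet at no cost, so we also recover \cite[Theorem 6.4]{Def21}. The theorem of \cite{Def16} is the case $y=0$.

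Several ideas are borrowed. Time inversion was brought to this question in \cite{BD,Def21}; here it is applied only to unconditioned Gaussian processes. The martingale property for the sheet is not a new fact. It follows from \cite[Proposition 6.1]{Def21}, and it is a form of the principle of Gross and Malliavin \cite{GM} and of Driver and Hall \cite{DH} that the flat heat operator acts on functions of the holonomy as the heat operator of $K$. Our finite products stand in for the chaos expansion of \cite{DH}. Alternating sums of exponential martingales are stopped at the walls in \cite{Def16}, in forward time, and characters serve there to identify the entrance law. Finally, the Gaussian integral is computed by unfolding a periodic sum, a classical step which is also the first one in the proof of Poisson's formula. Our contribution is to compare the two processes through their backward martingales alone.

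Section \ref{orbits} collects the textbook facts on compact groups that we need and defines the radial part. Section \ref{sheet} deals with the Brownian sheet and section \ref{chamber} with the conditioned Brownian motion. The two are identified in section \ref{main}.

\section{Orbits, characters and radial part}\label{orbits}

\paragraph{\bf Roots and alcove} Let $K$ be a compact, connected and simply connected matrix Lie group. Its Lie algebra $\mathfrak k$ carries an $\Ad(K)$-invariant scalar product $(\cdot,\cdot)$. Let $\mathfrak t$ be the Lie algebra of a maximal torus, identified with its dual. As in \cite{Def16} we use real roots: $z\in\mathfrak t$ acts on the root space of $\alpha$ by $2i\pi\alpha(z)$. We write $R_+$ for the set of positive roots, $\rho$ for their half sum, $P_+$ for the set of dominant weights, $W$ for the Weyl group and $Q^\vee$ for the coroot lattice.

The affine Weyl group $\widehat W=W\ltimes Q^\vee$ is the group of isometries of $\mathfrak t$ generated by the reflections in the hyperplanes $\{\alpha=k\}$, $\alpha\in R_+$, $k\in\Z$. For $w\in\widehat W$, $\det(w)$ is the determinant of the linear part of $w$. The alcove is
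$$A=\{z\in\mathfrak t:\ 0\le\alpha(z)\le1\text{ for all }\alpha\in R_+\}.$$
The sets $wA$, $w\in\widehat W$, cover $\mathfrak t$ and have disjoint interiors. The exponential map induces a homeomorphism from $A$ onto the space of conjugacy classes of $K$. For these facts and those of the next paragraph, see \cite{BtD,Hall}.

\medskip
\paragraph{\bf Characters} For $\lambda\in P_+$, let $U_\lambda$ denote both the irreducible representation of highest weight $\lambda$ and its differential. For $z\in\mathfrak t$, put
$$\chi_\lambda(z)=\tr U_\lambda(\exp z),\qquad D(z)=\prod_{\alpha\in R_+}2\sin(\pi\alpha(z)),\qquad N_\lambda=D\chi_\lambda,$$
and let
$$\kappa_\lambda=2\pi^2\|\lambda+\rho\|^2,\qquad c_\lambda=\kappa_\lambda-\kappa_0 .$$
The linear span of the $\chi_\lambda$ is an algebra, and by the Peter--Weyl theorem it is dense in $C(A)$. If $(\eta_j)$ is an orthonormal basis of $\mathfrak k$, the Casimir element acts by
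\begin{equation}\label{casimir}
\frac12\sum_jU_\lambda(\eta_j)^2=-c_\lambda I .
\end{equation}
Weyl's character formula reads
\begin{equation}\label{weyl}
N_\lambda(z)=i^{-|R_+|}\sum_{w\in W}\det(w)\,e^{2i\pi(w(\lambda+\rho),z)} .
\end{equation}
Thus $N_\lambda$ is bounded and $N_\lambda(wz)=\det(w)N_\lambda(z)$ for all $w\in\widehat W$. Like $D$, it vanishes on $\partial A$. Let $g_t$ be the centered Gaussian density on $\mathfrak t$ with covariance $t^{-1}I$. All the frequencies in \eqref{weyl} have the same norm, so
\begin{equation}\label{heat}
\int_{\mathfrak t}N_\lambda(z')\,g_t(z'-z)\,dz'=e^{-\kappa_\lambda/t}N_\lambda(z).
\end{equation}

\medskip
\paragraph{\bf Radial part} Let $\xi=(\xi_s)_{s\in[0,1]}$ be a continuous semimartingale in $\mathfrak k$. The Stratonovich equation $dX=X\circ d\xi$, started from the identity, has a unique solution $\epsilon(\xi)$, and this solution stays in $K$ (see \cite{HL}).

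\begin{defn}
The radial part $\rad(\xi)$ is the point $r\in A$ such that $\exp(r)$ is conjugate to $\epsilon(\xi)_1$.
\end{defn}

This is the definition of \cite{Def16} at level one; the radial part of $\xi$ at level $t>0$ is $\rad(\xi/t)$. The name comes from the classification of the coadjoint orbits of the loop group \cite{PS}, which we shall not need.

\section{Characters along the radial part of a Brownian sheet}\label{sheet}

Let $(x^t_s)_{s\in[0,1],\,t\ge0}$ be a standard Brownian sheet on $\mathfrak k$, that is, a continuous centered Gaussian process with covariance $(s\wedge s')(t\wedge t')I$. We fix $y\in\mathfrak t$ and put, for $t>0$,
$$\xi^t_s=\frac{x^t_s}{t}+sy,\qquad r_t=\rad(\xi^t),\qquad \mathcal G_t=\sigma(x^v_s:\ v\ge t,\ s\in[0,1]).$$

\begin{prop}\label{martsheet}
For $\lambda\in P_+$ and $0<u<t$,
$$\E\big(e^{c_\lambda/u}\chi_\lambda(r_u)\,\big|\,\mathcal G_t\big)=e^{c_\lambda/t}\chi_\lambda(r_t),
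\qquad
\E\big(e^{c_\lambda/t}\chi_\lambda(r_t)\big)=\chi_\lambda(y).$$
\end{prop}

\begin{proof}
The matrix $X_s=U_\lambda(\epsilon(\xi^t)_s)$ solves $dX=X\circ dU_\lambda(\xi^t)$. By \eqref{casimir}, the It\^o form of this equation is $dX=X\,dU_\lambda(\xi^t)-\frac{c_\lambda}{t}X\,ds$. Hence $M^t_s=e^{sc_\lambda/t}X_s$ solves the It\^o equation
$$dM^t_s=M^t_s\,dU_\lambda(\xi^t_s),\qquad M^t_0=I,$$
and $\tr M^t_1=e^{c_\lambda/t}\chi_\lambda(r_t)$. The Euler scheme of an It\^o equation with Lipschitz coefficients converges in $L^1$ to its solution \cite[Theorem 10.2.2]{KP}. So $M^t_1$ is the limit in $L^1$ of the products, ordered from left to right,
$$\Pi^t_n=\prod_{k=1}^n\Big(I+U_\lambda\big(\xi^t_{k/n}-\xi^t_{(k-1)/n}\big)\Big).$$

The process $\xi^u-\xi^t=x^u/u-x^t/t$ is a centered Brownian motion in $s$. It is uncorrelated with $x^v$ for every $v\ge t$, hence independent of $\mathcal G_t$. Given $\mathcal G_t$, the factors of $\Pi^u_n$ are therefore independent, and their means are the factors of $\Pi^t_n$. Likewise the factors of $\Pi^t_n$ are independent with mean $I+U_\lambda(y)/n$. Thus
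$$\E(\Pi^u_n\,|\,\mathcal G_t)=\Pi^t_n,\qquad \E(\Pi^t_n)=\big(I+U_\lambda(y)/n\big)^n .$$
Let $n\to\infty$ and take traces.
\end{proof}

\section{Characters along a Brownian motion conditioned to stay in the affine Weyl chamber}\label{chamber}

Let $(b_t)_{t>0}$ be the coordinate process on $C((0,\infty),\mathfrak t)$, and let $\W$ be the law under which it is a standard Brownian motion issued from $0$. We write $\beta_t=b_t/t$. Under $\W$, the density of $\beta_t$ is $g_t$. For $0<u\le t$, the event that $(v,b_v)$ is in the affine Weyl chamber from time $u$ to time $t$ is
$$S_{u,t}=\{\beta_v\in A\text{ for all }v\in[u,t]\}.$$

\medskip
\paragraph{\bf The theta function} For $t>0$ and $a\in\mathfrak t$, let
\begin{equation}\label{theta}
h_y(t,a)=\frac1{D(y)}\sum_{w\in\widehat W}\det(w)\,e^{(wy,a)-\frac t2\|wy\|^2}.
\end{equation}
The series converges locally uniformly in $(t,a,y)$ with all its derivatives. It is anti-invariant in $y$, so it vanishes when $y$ lies on one of the hyperplanes $\{\alpha=k\}$. Locally, $D$ is a product of equations of distinct such hyperplanes and of a smooth function without zeros. Dividing by these equations one at a time, we see that \eqref{theta} extends smoothly to all $y\in\mathfrak t$, jointly in $(t,a,y)$.

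Up to a constant factor, $e^{t\|y\|^2/2}h_y(t,a)$ is the function $\widehat\varphi_{d+y}(t,a)$ of \cite[Definition 5.3]{Def16}. Indeed the exponents appearing there are, for $w\in W$ and $\gamma\in Q^\vee$,
$$(w(a+t\gamma),y)-(a,\gamma)-\tfrac t2\|\gamma\|^2=(y',a)-\tfrac t2\|y'\|^2+\tfrac t2\|y\|^2,$$
where $y'=w^{-1}y-\gamma$. In particular $h_0$ is a constant multiple of $\widehat\varphi_d$.

\begin{lem}\label{unfold}
For $\lambda\in P_+$ and $t>0$,
$$\int_AN_\lambda(z)\,h_y(t,tz)\,g_t(z)\,dz=e^{-\kappa_\lambda/t}\chi_\lambda(y).$$
\end{lem}

\begin{proof}
Both sides are continuous in $y$, so we may suppose that $D(y)\neq0$. For $w\in\widehat W$ we have
$$e^{(wy,tz)-\frac t2\|wy\|^2}g_t(z)=g_t(z-wy)=g_t(w^{-1}z-y)$$
and $\det(w)N_\lambda(z)=N_\lambda(w^{-1}z)$. Hence $D(y)$ times the integral equals
$$\sum_{w\in\widehat W}\int_{w^{-1}A}N_\lambda(z)g_t(z-y)\,dz=\int_{\mathfrak t}N_\lambda(z)g_t(z-y)\,dz,$$
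the exchange of sum and integral being allowed because $N_\lambda$ is bounded. By \eqref{heat} this is $e^{-\kappa_\lambda/t}D(y)\chi_\lambda(y)$.
\end{proof}

\paragraph{\bf The conditioned process} The law $\Q_{0+}$ is defined in \cite[sections 6 and 7]{Def16} for $y=0$, and in \cite{Def21} for $y\in A$, by two prescriptions. First, for $u>0$ the law of $b_u$ is
$$C_u\,h_y(u,a)\,D(a/u)\,1_A(a/u)\,\W(b_u\in da),$$
where $C_u$ is a normalizing constant. Lemma \ref{unfold} with $\lambda=0$ shows that $C_u=e^{\kappa_0/u}$. Second, given $b_u=a$, the path on $[u,t]$ has the Doob density $1_{S_{u,t}}h_y(t,b_t)/h_y(u,a)$ with respect to a Brownian path started from $a$ at time $u$. Multiplying the two, we can state the definition in one line.

\begin{defn}\label{defQ}
The conditioned law $\Q_{0+}$ is the probability on $C((0,\infty),\mathfrak t)$ whose density with respect to $\W$ on $\sigma(b_v:u\le v\le t)$ is, for all $0<u\le t$,
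$$Z_{u,t}=e^{\kappa_0/u}\,D(\beta_u)\,1_{S_{u,t}}\,h_y(t,b_t).$$
\end{defn}

The existence of this probability will be part of theorem \ref{maintheo}. Until then we use only that $Z_{u,t}$ is a bounded real random variable. The next statement is the counterpart of proposition \ref{martsheet}.

\begin{prop}\label{martcond}
For $\lambda\in P_+$ and $0<u<t\le T$,
\begin{gather*}
\E_\W\big(e^{c_\lambda/u}\chi_\lambda(\beta_u)Z_{u,T}\,\big|\,b_v,\,v\ge t\big)=e^{c_\lambda/t}\chi_\lambda(\beta_t)Z_{t,T},\\
\E_\W\big(e^{c_\lambda/t}\chi_\lambda(\beta_t)Z_{t,t}\big)=\chi_\lambda(y).
\end{gather*}
\end{prop}

\begin{proof}
The second identity is lemma \ref{unfold}. For the first, recall that $B_\sigma=\sigma b_{1/\sigma}=\beta_{1/\sigma}$ is a standard Brownian motion under $\W$. Its past at time $1/t$ is generated by $(b_v)_{v\ge t}$. By \eqref{heat}, $L_\sigma=e^{\kappa_\lambda\sigma}N_\lambda(B_\sigma)$ is a continuous martingale.

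Let $\tau=\inf\{\sigma\ge1/t:B_\sigma\notin A\}$. On the event $\{\beta_t\in A\}$, either $S_{u,t}$ holds and $\tau\ge1/u$, or $\tau<1/u$ and $B_\tau\in\partial A$, in which case $L_\tau=0$. So $L_{\tau\wedge(1/u)}=L_{1/u}1_{S_{u,t}}$ on this event, and optional stopping gives
$$\E_\W\big(e^{\kappa_\lambda/u}N_\lambda(\beta_u)1_{S_{u,t}}\,\big|\,b_v,\,v\ge t\big)=e^{\kappa_\lambda/t}N_\lambda(\beta_t)1_A(\beta_t).$$
Multiply by the bounded variable $1_{S_{t,T}}h_y(T,b_T)$, which depends only on $(b_v)_{v\ge t}$. Since $N_\lambda=D\chi_\lambda$ and $\kappa_\lambda=c_\lambda+\kappa_0$, the result is the first identity.
\end{proof}

\section{The radial part of the sheet is the conditioned Brownian motion}\label{main}

We can now prove the theorem. For $y=0$ one has $r_t=\rad(x^t/t)$, and it is \cite[Theorem 7.7]{Def16}.

\begin{theo}\label{maintheo}
The probability $\Q_{0+}$ exists and is unique. The law of $(b_t/t)_{t>0}$ under $\Q_{0+}$ is that of the radial process $(r_t)_{t>0}$.
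\end{theo}

\begin{proof}
We claim that for $0<t_1<\dots<t_m$ and $f_1,\dots,f_m$ in the span of the characters,
\begin{equation}\label{fdd}
\E\big(f_1(r_{t_1})\cdots f_m(r_{t_m})\big)=\E_\W\big(f_1(\beta_{t_1})\cdots f_m(\beta_{t_m})\,Z_{t_1,t_m}\big).
\end{equation}
By linearity we may take $f_1=\chi_\lambda$, and we apply proposition \ref{martsheet} on the left and proposition \ref{martcond} on the right. If $m=1$, both sides equal $e^{-c_\lambda/t_1}\chi_\lambda(y)$. If $m\ge2$, each side equals $e^{-c_\lambda(1/t_1-1/t_2)}$ times the same side written for the times $t_2,\dots,t_m$ and the functions $\chi_\lambda f_2,f_3,\dots,f_m$. As $\chi_\lambda f_2$ is again in the span of the characters, the claim follows by induction.

The products $f_1\otimes\dots\otimes f_m$ span a dense subspace of $C(A^m)$. So \eqref{fdd} says that the law of $(r_{t_1},\dots,r_{t_m})$ is the image of the finite signed measure $Z_{t_1,t_m}\cdot\W$ by $(\beta_{t_1},\dots,\beta_{t_m})$. In view of definition \ref{defQ}, this is the equality in law, once $\Q_{0+}$ is known to exist.

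The case $m=1$ shows that $D(z)h_y(t,tz)g_t(z)$ is a probability density on $A$. Since $D>0$ inside $A$ and $h_y$ is continuous, $h_y(t,\cdot)\ge0$ on $tA$. Each $Z_{u,t}\cdot\W$ therefore defines a probability on $C([u,t],\mathfrak t)$, whose finite-dimensional marginals are those of $(vr_v)_{u\le v\le t}$. These probabilities are consistent, and by Kolmogorov's extension theorem they have a unique extension $\Q_{0+}$ to $C((0,\infty),\mathfrak t)$.
\end{proof}

\begin{rem}
Finite-dimensional marginals determine a law on continuous paths. So if a continuous version of $(r_t)$ is chosen, as in \cite{Def16}, the equality holds on $C((0,\infty),A)$.
\end{rem}

\begin{rem}
The proof never divides by $h_y$. It does imply that $h_y>0$ inside the chamber, so the two prescriptions preceding definition \ref{defQ} make sense without any appeal to \cite{Def16}. Indeed, for $u<t$, consistency gives $\E_\W(Z_{u,t}\,|\,b_u)=Z_{u,u}$, that is,
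$$h_y(u,a)=\E_\W\big(1_{S_{u,t}}h_y(t,b_t)\,\big|\,b_u=a\big)\quad\text{for almost every }a\in uA .$$
Let $a_0$ be interior to $uA$, and choose $a_1$ interior to $tA$ with $h_y(t,a_1)>0$. By convexity, the segment from $(u,a_0)$ to $(t,a_1)$ is interior to the chamber. With positive probability, the increments of $b$ on $[u,t]$ stay within any given distance of those of this segment. The right-hand side is thus bounded below by a positive constant for $a$ near $a_0$, and $h_y(u,a_0)>0$ by continuity.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BD} P. Bougerol and M. Defosseux, \emph{Pitman transforms and Brownian motion in the interval viewed as an affine alcove}, arXiv:1808.09182.

\bibitem{BtD} T. Br\"ocker and T. tom Dieck, \emph{Representations of compact Lie groups}, Graduate Texts in Mathematics 98, Springer, 1985.

\bibitem{Def14} M. Defosseux, \emph{Affine Lie algebras and a conditioned space-time Brownian motion in an affine Weyl chamber}, arXiv:1410.7229.

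\bibitem{Def16} M. Defosseux, \emph{Kirillov--Frenkel character formula for loop groups, radial part and Brownian sheet}, Ann. Probab. 47 (2019), 1036--1055. Statement numbers refer to the preprint arXiv:1603.02316.

\bibitem{Def21} M. Defosseux, \emph{Brownian sheet and time inversion. From $G$-orbit to $L(G)$-orbit}, arXiv:2107.08854.

\bibitem{DH} B. K. Driver and B. C. Hall, \emph{Yang--Mills theory and the Segal--Bargmann transform}, Comm. Math. Phys. 201 (1999), 249--290.

\bibitem{Frenkel} I. B. Frenkel, \emph{Orbital theory for affine Lie algebras}, Invent. Math. 77 (1984), 301--352.

\bibitem{GM} L. Gross and P. Malliavin, \emph{Hall's transform and the Segal--Bargmann map}, in It\^o's stochastic calculus and probability theory, Springer, 1996, 73--116.

\bibitem{HL} M. Hakim-Dowek and D. L\'epingle, \emph{L'exponentielle stochastique des groupes de Lie}, S\'eminaire de Probabilit\'es XX, Lecture Notes in Math. 1204, Springer, 1986, 352--374.

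\bibitem{Hall} B. C. Hall, \emph{Lie groups, Lie algebras, and representations}, second edition, Graduate Texts in Mathematics 222, Springer, 2015.

\bibitem{KP} P. E. Kloeden and E. Platen, \emph{Numerical solution of stochastic differential equations}, Springer, 1992.

\bibitem{PS} A. Pressley and G. Segal, \emph{Loop groups}, Oxford University Press, 1986.

\bibitem{RP} L. C. G. Rogers and J. W. Pitman, \emph{Markov functions}, Ann. Probab. 9 (1981), 573--582.

\end{thebibliography}

\end{document}
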